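\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{\bf The classical parameters of a\\ distance-regular graph with large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ denote a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$. In the known families with $b\geq 2$ and unbounded diameter, $\alpha$ is one of $0$, $b-1$, $b$, $b+\sqrt b$. Our first main result is that no other value occurs when $D$ is large. The required bound on $D$ is an absolute constant, except that we exclude the single value $b^2/(b+1)$ with a bound depending on $b$. If $\alpha=b+\sqrt b$, then $\sqrt b$ is a prime power and $\Gamma$ has the intersection array of a half dual polar graph. Our second main result is that every bipartite $Q$-polynomial distance-regular graph with $D\geq 12$ has the intersection array of a known graph. Our third main result is that for each $b<-1$, the family left open in Weng's classification has bounded diameter.
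\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and connected. We write $\partial$ for the distance, $\Gamma_i(u)$ for the set of vertices at distance $i$ from $u$, and $\Gamma(u)=\Gamma_1(u)$.

A graph $\Gamma$ of diameter $D$ is {\it distance-regular} whenever $p^h_{ij}=|\Gamma_i(u)\cap\Gamma_j(v)|$ depends only on $i,j$ and $h=\partial(u,v)$. We abbreviate $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$, $k_i=p^0_{ii}$ and $k=k_1$. The $b_i,c_i$ form the {\it intersection array}.

\begin{definition}\label{def:cp}\cite[Section 6.1]{BCN}
A distance-regular graph of diameter $D\geq3$ has {\it classical parameters} $(D,b,\alpha,\beta)$ whenever
\[
c_i=[i]\,(1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]),
\]
where $[i]=1+b+\cdots+b^{i-1}$. In this case $b$ is an integer other than $0,-1$.
\end{definition}

Here is the setting for our results. A graph with classical parameters is $Q$-polynomial, and Bannai and Ito \cite{BI} proposed to classify the $Q$-polynomial distance-regular graphs of large diameter. Tridiagonal pairs were introduced with this problem in view: each irreducible module for the subconstituent algebra of such a graph carries one \cite[Example 1.4]{ITT}. Over an algebraically closed field these pairs are classified \cite{INT}, and their structure has been studied in detail, for instance through the operators $\Delta,\Psi$ of Bockting-Conrad \cite{BC}. The algebraic theory does not say which pairs come from a graph. For the primary module, this is the problem of finding the possible intersection arrays.

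We take up this problem for graphs with classical parameters. From the algebraic theory we use two facts only: the multiplicity formula, which is computed on the primary module, and an inequality of Terwilliger, which comes from the modules of endpoint one. The operators $\Delta,\Psi$ are not needed.

The graphs with $b=1$ are classified \cite[Theorem 6.1.1]{BCN}. For $b\geq2$, the known families of unbounded diameter have the intersection arrays of the following graphs \cite{BCN,DKT}.
\begin{center}
\begin{tabular}{l|c}
graphs & $\alpha$\\ \hline
dual polar graphs & $0$\\
bilinear and alternating forms graphs & $b-1$\\
Grassmann graphs & $b$\\
half dual polar graphs & $b+\sqrt b$
\end{tabular}
\end{center}
The strongest general restrictions that we know of are inequalities. Metsch \cite{Met}, and later Lv and Koolen \cite{LK}, bounded $\beta$ outside the known families. Koolen, Ge, Lv and Yang \cite{KGLY} bounded $\alpha$ by a cubic polynomial in $b$ for $D\geq9$, and showed that $\alpha\leq2$ for $b=2$ and $D\geq12$.

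Our first main result, Theorem \ref{thm:main}, says that for large $D$ the table lists every possible $\alpha$. It also determines the whole intersection array in the last row. The proof has an arithmetic part and a combinatorial part. In Sections \ref{sec:scalars}--\ref{sec:curve} we attach to $\Gamma$ a rational point $(x,y)$. The integrality of the multiplicities forces this point onto a curve of small height, which we then identify. In Sections \ref{sec:cliques}--\ref{sec:extra} we treat the two surviving cases by means of large cliques.

Caughman \cite{Cau} found the intersection arrays of the bipartite $Q$-polynomial distance-regular graphs with $D\geq12$, up to an integer $b\geq2$ which in all examples is a prime power. Our second main result, Theorem \ref{thm:bip}, is that it must be one. For $b<-1$, $a_1\neq0$, $c_2>1$ and $D\geq4$, Weng \cite{W2} showed that $\Gamma$ is known or lies in one hypothetical family. Our third main result, Theorem \ref{thm:neg}, bounds the diameter in that family in terms of $b$.

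These results do not complete the classification of the arrays. For $b\geq 2$ and $\alpha\in\{0,b-1,b\}$ we do not determine $\beta$, and outside the bipartite case we do not show that $b$ is a prime power.

\section{Preliminaries}

From now on $\Gamma$ denotes a graph as in Definition \ref{def:cp}, with vertex set $V$ and adjacency matrix $A$. We have
\begin{equation}\label{eq:basic}
\begin{gathered}
k=\beta[D],\qquad a_1=\beta-1+\alpha b[D-1],\\
c_2=(b+1)(\alpha+1),\qquad a_2=(b+1)\bigl(a_1-\alpha(b+1)\bigr).
\end{gathered}
\end{equation}
The eigenvalues of $A$ are $\theta_i=[D-i](\beta-\alpha[i])-[i]$ for $0\leq i\leq D$. Let $E_i$ denote the primitive idempotent for $\theta_i$, and let $m_i$ denote its rank. The $(u,v)$-entry of $E_1$ has the form $\xi+\zeta b^{-\partial(u,v)}$ with $\zeta\neq0$ \cite[Section 8.4]{BCN}.

Until Section \ref{sec:neg} we assume $b\geq2$. Then $\theta_D=-[D]$ is the least eigenvalue.

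\begin{thm}{\rm\cite[Theorem 8.4.3]{BCN}}\label{thm:mult}
Provided that no denominator vanishes,
\[
m_i=\frac{1+\alpha[D-2i]+b^{D-2i}\beta}{1+\alpha[D]+b^D\beta}
\prod_{j=0}^{i-1}\frac{b\,[D-j](\beta-\alpha[j])(1+\alpha[D-j]+b^{D-j}\beta)}
{[j+1](\beta-\alpha[j+1]+b^{j+1})(1+\alpha[D-j-1])}.
\]
\end{thm}

The {\it local graph} at $u$ is the subgraph induced on $\Gamma(u)$. The next result is Terwilliger's inequality, in the form given by Gavrilyuk and Koolen.

\begin{thm}{\rm\cite[Section 4]{GK}}\label{thm:ter}
Let $\eta$ be an eigenvalue of a local graph, with an eigenvector orthogonal to the all-ones vector. Then
\[
(\eta+b+1)(\eta+1)\bigl(\eta+1-(\beta-\alpha)\bigr)\bigl(\eta+1-\alpha b[D-1]\bigr)\leq0.
\]
\end{thm}

For a clique $C$ and a vertex $v\notin C$, put $\phi_C(v)=|\Gamma(v)\cap C|$. If $s=|C|$, then double counting gives
\begin{equation}\label{eq:phi}
\sum_{v\notin C}\phi_C(v)=s(k-s+1),\qquad
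\sum_{v\notin C}\phi_C(v)\bigl(\phi_C(v)-1\bigr)=s(s-1)(a_1-s+2).
\end{equation}
If $C$ is maximal, then $v$ has a nonneighbor in $C$, so $\phi_C(v)\leq c_2$. In particular, two maximal cliques share at most $c_2$ vertices.

\begin{lemma}\label{lem:del}
Every clique has at most $\beta+1$ vertices. If some clique has $\beta+1$ vertices, then $\alpha$ is an integer.
\end{lemma}
\begin{proof}
This is Delsarte's bound. The entries of $E_D$ at distances $0,1,2$ are proportional to $1$, $-1/\beta$, $(1+\alpha)/(\beta(\beta-\alpha))$. Let $\chi$ be the characteristic vector of a clique $C$. From $\chi^tE_D\chi\geq0$ we get $|C|\leq\beta+1$, and equality gives $E_D\chi=0$. Evaluate this at a vertex $v\notin C$ with a neighbor in $C$ to find $\phi_C(v)=1+\alpha$.
\end{proof}

We use the theorem of Veblen and Young in the following form.

\begin{thm}{\rm\cite{VY}}\label{thm:VY}
Consider a finite linear space with $q+1\geq3$ points on each line and more than $q^2+q+1$ points. Suppose that any two intersecting lines lie in a subspace that is a projective plane. Then $q$ is a prime power and the space is ${\rm PG}(n,q)$ for some $n\geq3$.
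\end{thm}

\section{The scalars $r$, $x$, $y$}\label{sec:scalars}

The number $e=(b+1)\alpha=c_2-b-1$ is an integer. It is nonnegative since $c_3=[3](1+e)>0$. In Sections \ref{sec:scalars}--\ref{sec:extra} we assume $\alpha>0$.

\begin{definition}
Define
\[
r=1-\frac{b-1}{\alpha},\qquad x=1+\frac{(b-1)\beta}{\alpha},\qquad y=b^D.
\]
\end{definition}

Observe that $r<1$, and that $x>b^{D-1}$ because $b_{D-1}>0$. The following language lets us make estimates that are uniform in $b$.

\begin{definition}
A {\it family} is an infinite sequence of graphs with classical parameters such that $b\geq2$, $\alpha>0$ and $D\to\infty$. The scalar $b$ may vary along the sequence.

For quantities $f,g$ attached to the members of a family, we write $f\preceq g$, $g\succeq f$ or $f=\tO(g)$ whenever $|f|\leq b^K|g|$ for a constant $K$. This constant is independent of the member, and of any vertices or cliques involved.

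A rational number is {\it small} whenever its numerator and denominator are $\tO(1)$. A point of $\mathbb Q^2$ is {\it small} whenever its coordinates are. A polynomial is {\it small} whenever it has bounded degree and small coefficients.
\end{definition}

Through Section \ref{sec:extra} we work with a family, and we pass to infinite subsequences as needed. Note that $b^K=y^{o(1)}$ for each constant $K$, and that $y\preceq x$.

\begin{lemma}\label{lem:small}
The scalars $\alpha$, $c_2$, $r$ and the denominator of $x$ are small. Moreover, $r$ is zero or an integer power of $b$ if and only if $\alpha\in\{b-1,\;b,\;b^2/(b+1)\}$.
\end{lemma}
\begin{proof}
The number $p^4_{22}=c_3c_4/c_2$ is an integer. Modulo $c_2$ we have $e\equiv-(b+1)$, so
\[
0\equiv(b+1)c_3c_4=[3][4](1+e)(b+1+e[3])\equiv b^2(b+1)^2[3][4].
\]
Hence $c_2$ is small, and so are $e,\alpha,r$. By (\ref{eq:basic}) the number $(b+1)\beta$ is an integer, so $ex$ is an integer.

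Clearly $r=0$ means $\alpha=b-1$. If $r=b^{-n}$ then $n\geq1$ and $e=(b^2-1)b^n/(b^n-1)$. This forces $n=1$ or $n=2$, which give the other two values of $\alpha$.
\end{proof}

For fixed $i$ and large $D$, Theorem \ref{thm:mult} takes a form that is symmetric in $x,y$:
\begin{equation}\label{eq:m}
m_i=\frac{xy-rb^{2i}}{xy-r}\prod_{n=0}^{i-1}
\frac{(x-b^n)(y-b^n)(xy-rb^n)}{b^n(b^{n+1}-1)(x-rb^{n+1})(y-rb^{n+1})}.
\end{equation}
Put $\rho=rb$ and
\begin{equation}\label{eq:nu}
\nu=\frac{(x+y-\rho-1)(x+y-\rho-b)}{(x-\rho)(y-\rho)}.
\end{equation}
For large $D$ we have $0<\nu\preceq x/y$.

\begin{lemma}\label{lem:nu}
If $\alpha\notin\{b-1,b\}$, then the denominator of $\nu$ is small.
\end{lemma}
\begin{proof}
Expanding (\ref{eq:m}) for $i=1$ gives
\[
(b-1)m_1=(x-\rho)(y-\rho)+\rho(x+y-\rho-b)+(\rho-1)(x+y-\rho-1)+\rho(\rho-1)\nu.
\]
Here $m_1$ is an integer and $\rho\neq0,1$. Now use Lemma \ref{lem:small}.
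\end{proof}

\section{The integers $g(P)$}

In this section and the next, we assume that every member of the family has $\alpha\notin\{b-1,\;b,\;b^2/(b+1)\}$. So $r$ is nonzero and is not an integer power of $b$.

\begin{definition}
For a small point $P=(p,p')$, let $g(P)$ denote the greatest common divisor of the numerators of $x-p$ and $y-p'$.
\end{definition}

Observe that $g(P)\preceq y$. For $F\in\mathbb Z[X,Y]$ let $H(F)$ denote the largest absolute value of a coefficient.

\begin{lemma}\label{lem:g}
Let $F\in\mathbb Z[X,Y]$ have bounded degree.
\begin{enumerate}
\item[\rm(i)] If $P$ is small and $F(x,y)=0\neq F(P)$, then $g(P)\preceq H(F)$.
\item[\rm(ii)] Suppose that $F(x,y)\neq0$, and that $F$ vanishes on a set $S$ of small points with $|S|$ bounded. Then $\prod_{P\in S}g(P)\preceq F(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be a small common denominator for $x$ and the points concerned, and put $s=d^{\deg F}$. Then $(dx,dy)\equiv dP$ modulo $g(P)$. So the integers $sF(x,y)$ and $sF(P)$ are congruent modulo $g(P)$, which gives (i).

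In (ii), each $g(P)$ divides $sF(x,y)$. For $P\neq P'$, any common divisor of $g(P)$ and $g(P')$ divides both coordinates of $dP-dP'$, and is therefore small. So the product of the $g(P)$ exceeds their least common multiple by a small factor.
\end{proof}

For integers $j\geq1$ and $1-j\leq l\leq j$ define
\[
P_{jl}=(rb^j,\,b^l),\qquad P^*_{jl}=(b^l,\,rb^j).
\]
By our assumption on $r$, these points are mutually distinct.

\begin{lemma}\label{lem:key}
For each fixed $j\geq1$, both
\[
x\preceq\prod_{l=1-j}^{j}g(P_{jl}),\qquad y\preceq\prod_{l=1-j}^{j}g(P^*_{jl}).
\]
\end{lemma}
\begin{proof}
Let $N$ be the numerator of $x-rb^j$, so that $N\succeq x$. Take $i=j$ in (\ref{eq:m}) and cancel $xy-r$. Each factor has a small denominator, and $m_j$ is an integer. So $N$ divides a small positive integer times the product of the numerators of
\[
x-b^n,\quad y-b^n\quad(0\leq n<j),\qquad xy-rb^n\quad(1\leq n<j\ \text{ or }\ n=2j).
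\]
Consider the greatest common divisor of $N$ with each of these numerators. For $x-b^n$ it is small, since $rb^j-b^n$ is small and nonzero. For $y-b^n$ it is $g(P_{jn})$. For $xy-rb^n$ it is $\tO(g(P_{j,n-j}))$, since
\[
xy-rb^n=y(x-rb^j)+rb^j(y-b^{n-j}).
\]
Each $P_{jl}$ has now appeared once, and the first assertion follows. The second is obtained by interchanging $x$ and $y$.
\end{proof}

\section{A curve through $(x,y)$}\label{sec:curve}

We now construct an auxiliary polynomial, in the manner of Runge's method for Diophantine equations. By Lemma \ref{lem:key} with $j=1$ we have $x\preceq y^2$. So we may assume that $\log x/\log y$ tends to a limit $\gamma$, where $1\leq\gamma\leq2$.

\begin{lemma}\label{lem:curve}
There exists a small nonzero $F\in\mathbb Z[X,Y]$ with $F(x,y)=0$.
\end{lemma}
\begin{proof}
First assume $\gamma=1$. By (\ref{eq:nu}) the polynomial
\[
\nu(X-\rho)(Y-\rho)-(X+Y-\rho-1)(X+Y-\rho-b)
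\]
vanishes at $(x,y)$. Clearing denominators and using Lemma \ref{lem:nu}, we obtain $F\in\mathbb Z[X,Y]$ with $H(F)=y^{o(1)}$. By Lemma \ref{lem:key} some $l$ satisfies $g(P_{2l})\succeq y^{1/4}$. So $F(P_{2l})=0$ by Lemma \ref{lem:g}(i). Since $(X-\rho)(Y-\rho)$ is nonzero at $P_{2l}$, we can solve this equation for $\nu$. It follows that $\nu$ is small, and so is $F$.

Next assume $\gamma>1$. Pick a positive integer $j$, and put $i=\lfloor\gamma j\rfloor$ and $W=\gamma i+j$. Let $S$ consist of the points $P_{nl}$ with $n\leq i$ and the points $P^*_{nl}$ with $n\leq j$. Then
\[
|S|=i(i+1)+j(j+1)=(\gamma^2+1)j^2+O(j).
\]
The number of monomials $X^mY^n$ with $\gamma m+n<W$ is at least the area
\[
\frac{W^2}{2\gamma}=\frac{\gamma^2+1}{2\gamma}\,(\gamma^2+1)j^2+O(j).
\]
Since $\gamma^2+1>2\gamma$, we can fix $j$ so that there are more monomials than points. By Cramer's rule, some small nonzero integer combination $F$ of these monomials vanishes on $S$.

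We have $|F(x,y)|\leq y^{W'+o(1)}$ for a constant $W'<W$. On the other hand, Lemma \ref{lem:key} gives $\prod_{P\in S}g(P)\geq y^{W-o(1)}$. So $F(x,y)=0$ by Lemma \ref{lem:g}(ii).
\end{proof}

A factor in $\mathbb Z[X,Y]$ of a small integer polynomial is small, by Gelfond's inequality \cite[Section 1.6]{BG}. We may therefore take $F$ irreducible over $\mathbb Q$. By Lemma \ref{lem:g}(i),
\begin{equation}\label{eq:off}
g(P)\preceq1\qquad\text{for each small point $P$ with $F(P)\neq0$.}
\end{equation}
Combining this with Lemma \ref{lem:key}, we find that for each fixed $j$ the curve $F=0$ contains some $P_{jl}$ and some $P^*_{jl'}$.

\begin{lemma}\label{lem:binomial}
In the region $XY\neq0$, the curve $F=0$ has an equation $X^{m_0}Y^{n_0}=c$. Here $m_0,n_0$ are bounded coprime integers and $c\neq0$ is small.
\end{lemma}
\begin{proof}
Let $N$ be a bound for the degree of $F$. A nonzero multiple of $F(rX,Y)$ has the form $\sum f_{mn}X^mY^n$, where the $f_{mn}$ are integers and $\sum|f_{mn}|<b^K$ for a constant integer $K$. Fix $j>2N(N+1)^2K$ and choose $l$ with $F(P_{jl})=0$. Then
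\[
\sum f_{mn}\,b^{mj+nl}=0.
\]
Order the nonzero terms by the exponent $mj+nl$. Cut the list into groups wherever two consecutive exponents differ by at least $K$.

We claim that each group has sum zero. Let $t$ be the least exponent in the top group. The sum of this group is an integer multiple of $b^t$, and the sum of all other terms has absolute value less than $b^t$. So both sums vanish, and the claim follows by induction. In particular, each group has at least two terms.

Let $(m,n)$ be the difference of two index pairs from the same group. Then $|mj+nl|\leq(N+1)^2K$. Two linearly independent differences would give $j\leq2N(N+1)^2K$ by Cramer's rule. So all the differences are multiples of one primitive vector $(m_0,n_0)$.

Let $c$ be the value of $X^{m_0}Y^{n_0}$ at $P_{jl}$. The terms of $F$ in any one group add up to a monomial times a Laurent polynomial in $X^{m_0}Y^{n_0}$ that vanishes at $c$. Hence $X^{m_0}Y^{n_0}-c$ divides $F$ in $\mathbb Q[X^{\pm1},Y^{\pm1}]$. The result follows since $F$ is irreducible.
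\end{proof}

\begin{prop}\label{prop:arith}
Infinitely many members of the family satisfy
\begin{equation}\label{eq:hdp}
b=q^2,\qquad\alpha=q^2+q,\qquad\beta=q+q^2+\cdots+q^{2D\pm1}
\end{equation}
for an integer $q\geq2$.
\end{prop}
\begin{proof}
From $x^{m_0}y^{n_0}=c$ we get $m_0\gamma+n_0=0$, so $m_0n_0\neq0$. Therefore the curve contains at most one of $P_{10}=(rb,1)$ and $P_{11}=(rb,b)$. By (\ref{eq:off}) and Lemma \ref{lem:key}, we obtain $x\preceq y$. So $\gamma=1$, and the curve is a line $X=\tau Y$ with $\tau=x/y>0$.

This line contains one of $P_{10},P_{11}$ and one of $P^*_{10},P^*_{11}$. So both $\tau$ and $\tau^{-1}$ lie in $\{r,rb\}$. Neither $r$ nor $rb$ is $1$, so $\{\tau,\tau^{-1}\}=\{r,rb\}$. Thus $r>0$ and $r^2b=1$. Since $r$ is rational, $b=q^2$ and $r=1/q$ for an integer $q\geq2$. Moreover $x=q^{2D\pm1}$. Solving for $\alpha$ and $\beta$ gives (\ref{eq:hdp}).
\end{proof}

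\section{The large cliques}\label{sec:cliques}

In this section the family is arbitrary. Define
\[
h=\min\{\beta-\alpha,\ \alpha b[D-1]\}.
\]
Since $\beta>\alpha[D-1]$, we have $h\succeq y$. By Theorem \ref{thm:ter} and since $a_1+1\geq h$, every eigenvalue $\eta$ of a local graph satisfies
\begin{equation}\label{eq:gap}
\eta\geq-b-1,\qquad(\eta+1)(\eta+1-h)\geq0.
\end{equation}
The first two lemmas are arguments of Bose--Laskar type; compare \cite{KGLY,LK,Met}. We include proofs because we need estimates that are uniform in $b$.

\begin{lemma}\label{lem:cover}
For each edge $uv$, all but $\tO(1)$ of the common neighbors of $u,v$ are covered by at most $(b+1)^2$ cliques containing $u,v$.
\end{lemma}
\begin{proof}
Let $J$ be a largest independent set in $\Gamma(u)\cap\Gamma(v)$. With $v$ it induces a star in the local graph at $u$. So $|J|\leq(b+1)^2$ by (\ref{eq:gap}) and interlacing.

Every other vertex of $\Gamma(u)\cap\Gamma(v)$ has a neighbor in $J$, and at most $|J|^2c_2$ of them have two. For $w\in J$, those whose only neighbor in $J$ is $w$ are mutually adjacent, since otherwise $J$ could be enlarged. Together with $u,v,w$ they form a clique.
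\end{proof}

\begin{lemma}\label{lem:beta}
If $\alpha$ is not an integer for any member of the family, then $\beta\preceq y$.
\end{lemma}
\begin{proof}
Suppose not. Along a subsequence, $\beta/[D]$ eventually exceeds every fixed power of $b$, and so $a_1\sim\beta$. By Lemma \ref{lem:cover}, each edge lies in a maximal clique of some size $s\succeq a_1$. By (\ref{eq:phi}) we have $(s-1)(a_1-s+2)\leq c_2k$. So $a_1-s\preceq[D]$, and $s\sim\beta$.

Call a maximal clique with more than $2a_1/3$ vertices a {\it line}. Two lines share at most $c_2$ vertices, so each edge is in exactly one line. Let $t_u$ be the number of lines through $u$. Then $[D]\leq t_u\leq2[D]$, where the lower bound comes from Lemma \ref{lem:del}.

Each line has more than $2[D]$ vertices, so there are fewer lines than vertices. Hence some nonzero $f\in\mathbb R^V$ has sum zero on every line. Adding the squares of these sums gives
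\[
f^t(A+[D]I)f+\sum_{u\in V}(t_u-[D])f_u^2=0.
\]
Both terms are nonnegative, so $t_u=[D]$ for some $u$. Each line through this $u$ has $\beta+1$ vertices, contrary to Lemma \ref{lem:del}.
\end{proof}

For the rest of this section assume $\beta\preceq y$, so that $a_1\preceq h$.

\begin{definition}
A clique is {\it large} whenever it is maximal and has more than $h/2$ vertices. A triangle is {\it ordinary} whenever it lies in exactly one large clique.
\end{definition}

\begin{lemma}\label{lem:large}
The following {\rm(i)--(iii)} hold for large $D$.
\begin{enumerate}
\item[\rm(i)] A large clique has at least $h-\tO(1)$ vertices. Every other maximal clique has $\tO(1)$ vertices.
\item[\rm(ii)] Each edge lies in $\tO(1)$ large cliques, and their sizes add up to $a_1+\tO(1)$. All but $\tO(1)$ triangles on the edge are ordinary.
\item[\rm(iii)] Two large cliques share at most $b+1$ vertices.
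\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $C$ be a maximal clique with $s+1$ vertices, and pick $u\in C$. Let $B$ be the adjacency matrix of the local graph at $u$, and let $\chi$ be the characteristic vector of $C\setminus\{u\}$. The vector $(B+I)\chi$ has entries $s$ on $C\setminus\{u\}$. Its other entries are at most $c_2$ and have sum at most $sa_1$. By (\ref{eq:gap}),
\[
0\leq\|(B+I)\chi\|^2-h\,\chi^t(B+I)\chi\leq s^3+c_2sa_1-hs^2.
\]
So $s(h-s)\leq c_2a_1\preceq h$, and (i) follows.

(ii) By (i) and Lemma \ref{lem:cover}, the large cliques on the edge cover all but $\tO(1)$ of the common neighbors. Any $t$ of these cliques cover at least $th/2-t^2c_2$ vertices. This exceeds $a_1+2$ for $t=\lceil4a_1/h\rceil$, so there are $\tO(1)$ of them. Their pairwise intersections therefore contain $\tO(1)$ vertices in all.

(iii) Suppose that large cliques $C,C'$ share a vertex $u$ and a set $J$ of $b+1$ further vertices. Choose $S\subseteq C\setminus C'$ and $S'\subseteq C'\setminus C$, each of size $s=\lfloor h/3\rfloor$. At most $c_2s$ edges join $S$ to $S'$. Let $f$ equal $1/(b+1)$ on $J$, equal $-1/s$ on $S\cup S'$, and vanish elsewhere. In the local graph at $u$,
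\[
f^t(B+I)f+b\,f^tf\leq\Bigl(1-4+2+\frac{2c_2}{s}\Bigr)+\frac{b}{b+1}+\frac{2b}{s}.
\]
For large $D$ this is negative, contrary to (\ref{eq:gap}).
\end{proof}

For vertices $u,v$ at distance $2$, let $\mathcal N(u,v)$ denote the set of large cliques that contain $u$ and meet $\Gamma(v)$.

\begin{lemma}\label{lem:N}
For vertices $u,v$ at distance $2$, both
\[
\sum_{C\in\mathcal N(u,v)}|C|\leq(b+1)a_1+\tO(1),\qquad
\sum_{C\in\mathcal N(u,v)}\phi_C(v)\,|C|=c_2a_1+\tO(1).
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:large}(ii) to the edges $uw$ with $w\in\Gamma(u)\cap\Gamma(v)$. This gives the equation, and shows that $|\mathcal N(u,v)|\preceq1$. The cliques in $\mathcal N(u,v)$ lie within distance $2$ of $v$, so their union has at most $1+c_2+a_2$ vertices. The inequality now follows from (\ref{eq:basic}).
\end{proof}

\section{The case $\alpha=b+\sqrt b$}

When $q$ is a prime power, (\ref{eq:hdp}) gives the parameters of the halved graphs of the dual polar graphs $D_n(q)$ with $n=2D$ and $n=2D+1$ \cite[Table 6.1]{BCN}. We now recover the field from the graph.

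\begin{prop}\label{prop:hdp}
In a family satisfying {\rm(\ref{eq:hdp})}, the integer $q$ is a prime power for all but finitely many members.
\end{prop}
\begin{proof}
Here $\beta\preceq y$. The numbers $\beta-\alpha$ and $\alpha b[D-1]$ are $h$ and $qh+q^3$ in some order, so $a_1=(q+1)h+\tO(1)$. By Lemma \ref{lem:large}, each edge lies in at most $q+1$ large cliques.

We first choose a suitable pair of vertices. There are $\tO(|V|k)$ triangles that are not ordinary, and each edge lies in $a_1$ triangles. Moreover $ka_1\preceq y^3$ and $k_2\succeq y^4$. So there exist vertices $u,v$ at distance $2$ such that, for every edge $ww'$ in $M=\Gamma(u)\cap\Gamma(v)$, both $uww'$ and $vww'$ are ordinary.

Call the elements of $\mathcal N(v,u)$ {\it points} and the elements of $M$ {\it lines}. A point is on a line whenever the clique contains the vertex. Each line has at most $q+1$ points. By the choice of $u,v$, two lines have exactly one common point if they are adjacent in $\Gamma$, and none otherwise.

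Pick $C\in\mathcal N(u,v)$. Then $C\cap M$ is a set of $\phi_C(v)$ mutually intersecting lines. Suppose $\phi_C(v)\geq q^2+q+1$. By Lemma \ref{lem:large}(iii) these lines have no common point. Given a point, choose a line of $C\cap M$ that misses it. The lines of $C\cap M$ through the point meet the chosen line in distinct points, so there are at most $q+1$ of them.

It follows that each line of $C\cap M$ meets at most $q(q+1)$ others. So $\phi_C(v)=q^2+q+1$, and equality holds at each step. Thus each line of $C\cap M$ has $q+1$ points, and each of these points is on $q+1$ such lines. In other words, $C\cap M$ is the line set of a projective plane of order $q$.

In particular $\phi_C(v)\leq1+\alpha$ for all $C\in\mathcal N(u,v)$. By Lemma \ref{lem:N} and (\ref{eq:basic}),
\[
\sum_{C\in\mathcal N(u,v)}\bigl(1+\alpha-\phi_C(v)\bigr)|C|\leq\tO(1).
\]
Each nonzero term exceeds $h/2$. So $\phi_C(v)=q^2+q+1$ for every $C$, and every $C$ gives a plane. Each line lies in some $C$, so each line has $q+1$ points. Interchanging $u,v$, we find that each point is on $q^2+q+1$ lines.

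Two intersecting lines are adjacent, so they lie in some $C$ and hence in a plane. Therefore collinearity is an equivalence relation. An equivalence class is a linear space with $1+q(q^2+q+1)$ points, and Theorem \ref{thm:VY} applies to it.
\end{proof}

\section{The case $\alpha=b^2/(b+1)$}\label{sec:extra}

In this case $r=b^{-2}$ and most factors of (\ref{eq:m}) cancel, so Lemma \ref{lem:key} is not available. We use instead a theorem of Siegel \cite{Sie}: if $f\in\mathbb Q[Z]$ has at least three simple roots, then $f(z)$ is a rational square for only finitely many integers $z$.

\begin{prop}\label{prop:extra}
There is no family in which $b$ is constant and $\alpha=b^2/(b+1)$.
\end{prop}
\begin{proof}
Suppose there is. Since $\alpha$ is not an integer, Lemma \ref{lem:beta} gives $\beta\preceq y$. So $x\preceq y$, and $\nu$ is small by Lemma \ref{lem:nu}. Since $b$ is constant, we may assume that $\nu>0$ is constant.

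First assume $\nu\neq4$. Here $\rho=1/b$. Put $e_1=1-\rho$ and $e_2=b-\rho$, which are positive. Equation (\ref{eq:nu}) is quadratic in $x$, with discriminant $\delta(y-\rho)$, where
\[
\delta(Y)=\nu(\nu-4)Y^2+2\nu(e_1+e_2)Y+(e_1-e_2)^2.
\]
So $\delta(b^D-\rho)$ is a rational square.

The discriminant of $\delta$ is $16\nu(\nu e_1e_2+(e_1-e_2)^2)$, which is positive. So $\delta(Y-\rho)$ has a nonzero simple root. For $j=0,1,2$ the polynomial $\delta(b^jZ^3-\rho)$ therefore has at least three simple roots. By Siegel's theorem $D$ is bounded, a contradiction.

Next assume $\nu=4$. Then $x/y\to1$ by (\ref{eq:nu}), so $h\sim\beta\sim\alpha[D]$ and $a_1\sim2\beta$. By Lemmas \ref{lem:del} and \ref{lem:large}, each large clique has size asymptotic to $\beta$, and each edge is in exactly two large cliques.

Let $\partial(u,v)=2$, and let $C$ range over $\mathcal N(u,v)$. Then $\sum_C\phi_C(v)=2c_2$, and $|\mathcal N(u,v)|\leq2(b+1)$ by Lemma \ref{lem:N}. So $\sum_C(\phi_C(v)-1-\alpha)\geq0$, and
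\begin{equation}\label{eq:var}
\sum_C\phi_C(v)\bigl(\phi_C(v)-1-\alpha\bigr)\geq\sum_C\bigl(\phi_C(v)-1-\alpha\bigr)^2\geq(b+1)^{-2}.
\end{equation}
We average (\ref{eq:var}) over all pairs $u,v$ at distance $2$. A given pair $C,v$ with $\phi_C(v)>0$ occurs for $|C|-\phi_C(v)\sim\beta$ choices of $u$. For a large clique, the ratio of the second sum in (\ref{eq:phi}) to the first is asymptotic to $\beta^2/k$, which tends to $\alpha$. So the average of $\sum_C\phi_C(v)(\phi_C(v)-1)$ tends to $2c_2\alpha$. The average of the left side of (\ref{eq:var}) therefore tends to $0$, a contradiction.
\end{proof}

\section{The possible values of $\alpha$}

We can now prove our first main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ have classical parameters $(D,b,\alpha,\beta)$ with $b\geq2$.
\begin{enumerate}
\item[\rm(i)] There is an absolute constant $D_0$ with the following property. If $D\geq D_0$, then either
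\[
\alpha\in\{0,\ b-1,\ b,\ b^2/(b+1)\},
\]
or $b=q^2$ for a prime power $q$ and $\Gamma$ has the intersection array of a halved graph of $D_n(q)$, where $n\in\{2D,2D+1\}$.
\item[\rm(ii)] If $\alpha=b^2/(b+1)$, then $D$ is bounded in terms of $b$.
\end{enumerate}
\end{thm}
\begin{proof}
If (i) fails, then there is a family of counterexamples. By Proposition \ref{prop:arith} it has a subfamily satisfying (\ref{eq:hdp}). By Proposition \ref{prop:hdp}, almost all members of the subfamily have the stated array, a contradiction. Part (ii) is Proposition \ref{prop:extra}.
\end{proof}

\begin{cor}
Fix an integer $b\geq2$. For all sufficiently large $D$, a graph with classical parameters $(D,b,\alpha,\beta)$ has $\alpha\in\{0,b-1,b,b+\sqrt b\}$. The last value requires $b$ to be the square of a prime power.
\end{cor}

When $b$ is a prime power, each value allowed by the corollary occurs for every $D\geq 3$.

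\section{The bipartite case}

In this section we find a projective space in the interval between two vertices. The idea is again that degenerate configurations are too rare to occur everywhere.

\begin{thm}\label{thm:bip}
Let $\Gamma$ have classical parameters $(D,b,0,1)$ with $b\geq2$ and $D\geq12$. Then $b$ is a prime power.
\end{thm}
\begin{proof}
The graph is bipartite, with $c_i=[i]$ and $k=[D]$. For vertices $u,z$ at distance $4$ put $I_j=\Gamma_j(u)\cap\Gamma_{4-j}(z)$. Call $(u,z)$ {\it bad} whenever two vertices $v,v'$ of $I_2$ have two common neighbors in $I_1$.

We bound the number of bad pairs with $u$ given. There are $\binom k2$ choices for the two common neighbors, and then $\binom b2$ choices for $\{v,v'\}$. The number of choices for $z$ is then at most $p^2_{22}=k-2+b\,b_2<(b+1)k$. Also $k_4=k(k-1)b_2b_3/([2][3][4])$ and $b_2b_3>k^2/2$. So the proportion of bad pairs is less than
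\[
\frac{b(b^2-1)[2][3][4]}{2k}.
\]
The numerator is $1890$ for $b=2$, and is less than $b^{11}$ for $b\geq3$. Since $k\geq[12]$, the proportion is less than $1/2$. So we can choose $u,z$ such that neither $(u,z)$ nor $(z,u)$ is bad.

Call the elements of $I_1,I_2,I_3$ {\it points, lines, planes}. Two elements are incident whenever they lie on a common geodesic from $u$ to $z$. There are $[4]$ points and $[3][4]/[2]$ lines. Each line has $b+1$ points, and two points are on at most one line. Counting pairs of points, we find that they are on exactly one. Each plane has $[3]$ points and $[3]$ lines, so it is a projective plane.

A given point is on $[3]$ lines and $[3]$ planes. Each of these lines is in $b+1$ planes. Since $(z,u)$ is not bad, two planes share at most one line. So the lines and planes through the point form a projective plane, and any two of the lines lie in a plane. Now apply Theorem \ref{thm:VY}.
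\end{proof}

\begin{cor}
A bipartite $Q$-polynomial distance-regular graph of diameter $D\geq12$ is a $2D$-cycle, a $D$-cube or a folded $2D$-cube, or has the intersection array of the dual polar graph $D_D(q)$ for a prime power $q$.
\end{cor}
\begin{proof}
By \cite{Cau}, the graph is one of the first three or has classical parameters $(D,b,0,1)$ for an integer $b\geq2$. Apply Theorem \ref{thm:bip}.
\end{proof}

\section{The case $b<-1$}\label{sec:neg}

In this section assume $b<-1$, $a_1\neq0$, $c_2>1$ and $D\geq4$. Put $q=-b$. We recall two theorems of Weng. By \cite{W2}, either $\Gamma$ is a Hermitian forms graph or a dual polar graph of type ${}^2A_{2D-1}$, or else $q$ is an odd prime power and
\begin{equation}\label{eq:weng}
\alpha=(b-1)/2,\qquad\beta=-(b^D+1)/2.
\end{equation}
An induced subgraph $\Omega$ is {\it closed} whenever it contains each $w$ such that $\partial(u,w)+\partial(w,v)\leq\partial(u,v)+1$ for some $u,v\in\Omega$. By \cite{W1}, any vertices $u,v$ at distance $i$ lie in a regular closed subgraph $\Omega(u,v)$ of diameter $i$. Its valency is $a_i+c_i$.

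The last step of the next proof is a Ramsey argument of the kind used by Ihringer \cite{Ihr} for sets with two intersection numbers.

\begin{thm}\label{thm:neg}
If {\rm(\ref{eq:weng})} holds, then $D$ is bounded in terms of $b$.
\end{thm}
\begin{proof}
We have
\[
a_1+1=\frac{q-1}2,\qquad c_2=\frac{(q-1)^2}2,\qquad a_i+c_i=\frac{q^{2i}-1}{2(q+1)}.
\]
Each edge lies in a unique maximal clique, which has $a_1+2$ vertices. In a regular closed subgraph of diameter $i$, each vertex is in $(q^{2i}-1)/(q^2-1)$ maximal cliques. For $i=2$ we call such a subgraph a {\it quad}.

\smallskip
{\it Step 1: a projective space at each vertex.} Let $\Pi_u$ be the set of maximal cliques through $u$. A {\it line} of $\Pi_u$ is the set of its members that lie in a given quad through $u$. Any two points of $\Pi_u$ are on a line.

Suppose a closed subgraph $\Omega$ contains two points on the line of a quad $Q$. Pick a neighbor of $u$ in each. These have a second common neighbor $v\in Q\cap\Omega$, and $\partial(u,v)=2$. The neighbors of $u$ in $Q$ are within distance $2$ of $v$, so they lie in $\Omega$. Thus $\Pi_u$ is a linear space, and closed subgraphs through $u$ give subspaces.

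If $w\in\Gamma(u)\setminus Q$, then $\partial(w,v)=3$. The subgraph $\Omega(w,v)$ gives a subspace with $q^4+q^2+1$ points that contains the line of $Q$ and the clique on $uw$. By Theorem \ref{thm:VY}, $\Pi_u$ is ${\rm PG}(D-1,q^2)$.

\smallskip
{\it Step 2: a set with three possible intersection numbers.} Fix $z\in\Gamma_D(u)$. Let $T\subseteq\Pi_u$ consist of the cliques that meet $\Gamma_{D-1}(z)$. For $w\in\Gamma(u)\cap\Gamma_{D-1}(z)$ we have $u\notin\Omega(w,z)$. So each member of $T$ contains exactly one such $w$, and $|T|=c_D$.

Let $Q$ be a quad through $u$ whose line meets $T$ in $n>0$ points. We claim that $n$ is $(q-1)^2/2$ or $(q^2+1)/2$. Below, $w$ denotes a vertex of $Q\cap\Gamma(u)\cap\Gamma_{D-1}(z)$.

Suppose $Q$ has a vertex $v$ at distance $D-2$ from $z$. If $\partial(w,v)=2$, then $\Omega(w,z)$ contains $v$ and hence $u$, which is impossible. So the vertices $w$ are the common neighbors of $u,v$, and $n=c_2$.

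Now suppose there is no such $v$. Let $\chi$ be the characteristic vector of $Q\cap\Gamma_{D-1}(z)$ in $Q$, and let $A_Q$ be the adjacency matrix of $Q$. Put $\theta=-(q^2-q+2)/2$. For $v\in Q$ consider the function $f=b^{-\partial(\cdot,v)}$ on $Q$. Computing with $a_1,c_2,a_2$ at distances $0,1,2$ from $v$, we find that $(A_Q-\theta I)f$ is constant.

Since $E_1$ is positive semidefinite, the restriction to $Q$ of its $z$-column is a combination of the restrictions of the columns indexed by $Q$. Hence $(A_Q-\theta I)\chi$ is constant, and its value at $u$ is $n$.

In $\Pi_w$, the subgraph $\Omega(w,z)$ gives a hyperplane that misses the clique on $wu$. So this hyperplane meets the line of $Q$ in exactly one point, and $(A_Q\chi)(w)=(q-1)/2$. Thus $n=(q-1)/2-\theta=(q^2+1)/2$, and the claim is proved.

\smallskip
{\it Step 3: every line meets $T$.} For a line $L$ of $\Pi_u$ put $\sigma_L=|L\cap T|-|L\setminus T|$. By Step 2, the product $\sigma_L(\sigma_L-2b)$ is zero if $L$ meets $T$, and positive otherwise.

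Put $y=b^D$. Let $N$ be the number of points of $\Pi_u$, let $R$ be the number of lines on a point, and let $S=2c_D-N$. Then
\[
N=\frac{y^2-1}{b^2-1},\qquad R=\frac{y^2-b^2}{b^2(b^2-1)},\qquad S=\frac{(y-1)(y+b^2)}{b(b^2-1)}.
\]
Counting points and pairs of points, and substituting these values, we obtain
\[
\sum_L\sigma_L(\sigma_L-2b)=(R-1)N+S^2-2bRS=0.
\]
So every line meets $T$.

\smallskip
By Steps 2 and 3, neither $T$ nor its complement contains a line. By \cite{GLR}, every $2$-coloring of the points of ${\rm PG}(D-1,q^2)$ has a monochromatic line once $D$ is large in terms of $q$. So $D$ is bounded.
\end{proof}

\begin{cor}
Fix $b<-1$. For all sufficiently large $D$, a graph with classical parameters $(D,b,\alpha,\beta)$, $a_1\neq0$ and $c_2>1$ is a Hermitian forms graph or a dual polar graph of type ${}^2A_{2D-1}$.
\end{cor}

\section{Comments}

We have not computed $D_0$, and our argument would give a very large value. For $b\geq2$, the following problems are what remains in order to determine the classical parameter sets of large diameter.

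\begin{prob}
Let $\alpha\in\{0,b-1,b\}$ and let $D$ be large. Must $b$ be a prime power, and must $\beta$ take one of its known values?
\end{prob}

\begin{prob}
Find a bound in Theorem \ref{thm:main}(ii) that is independent of $b$.
\end{prob}

For $b<-1$ there is a similar question.

\begin{prob}
Find a bound in Theorem \ref{thm:neg} that is independent of $b$.
\end{prob}

\end{document}
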